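\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\Gs{\mathcal G}\def\Hs{\mathcal H}\def\Js{\mathcal J}\def\Ks{\mathcal K}
\def\Ls{\mathcal L}\def\Ps{\mathcal P}\def\Rs{\mathcal R}\def\Ts{\mathcal T}
\def\Ws{\mathcal W}\def\Zs{\mathcal Z}\def\g{\mathfrak g}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\HH{\mathbb H}\def\ii{\mathrm i}
\def\Pid{\Ps_+^\uparrow}\def\Lid{\Ls_+^\uparrow}

\begin{document}
\title{On Deriving Minkowski Space of Any Dimension\\ From Inclusions of Observable Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a set of von Neumann algebras, invariant under its own modular objects, to be the wedge net of a Poincar\'e covariant theory on a Minkowski space of dimension $d\ge3$. The conditions refer only to inclusions and modular conjugations. The dimension, the signature, isotony, locality and the spectrum condition are all derived. Modular covariance follows for $d\ge4$. For $d=3$ the modular groups act as screw motions, and every pitch occurs.
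\end{abstract}

\section{Introduction}

A quantum field theory is usually formulated on a space--time given in advance. One may ask whether the observables and a state already determine that space--time. Modular theory makes the question precise. The modular objects of an algebra depend only on the algebra and the state, and for a wedge algebra in the vacuum they implement the boosts and the reflection belonging to the wedge \cite{BW}.

Summers and White \cite{SW} proposed to start from algebras indexed by an abstract set of laboratories, to require that the modular conjugations permute these algebras, and to impose axioms of absolute geometry on the group $\Js$ which the conjugations generate. They considered three-dimensional Minkowski space; four dimensions are treated in \cite{Wh}. They had to assume that the resulting labelling by wedges respects inclusions in order to obtain isotony and locality, and they conjectured that this is automatic. There is also a difficulty with their axioms, which describe the motions of a hyperbolic plane. Axiom A.2 of \cite{SW} says that two distinct half-turns commute with at most one common generating reflection. This fails in the Poincar\'e group, because two parallel timelike lines have infinitely many common perpendiculars. The translations must therefore come from another source.

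Other reconstructions take part of the geometry as given. In \cite{BS1,BDFS,BS3} the algebras are indexed by the wedges of a given manifold. Wiesbrock \cite{Wi2} and K\"ahler and Wiesbrock \cite{KW} construct covariant nets in three and four dimensions from finitely many algebras. There the configuration is chosen to fit the dimension, and half-sided modular inclusions and modular intersections are assumed. The theory of Euler elements \cite{MN1,MN2,MNO} begins with a Lie group, and \cite{MT} uses algebras which are assumed to approximate the Rindler algebras of a field.

We assume no manifold, no topology on the index set, no Lie group and no half-sided modular inclusion. We show that five conditions on the inclusions and the conjugations characterize the wedge nets of Minkowski space in all dimensions $d\ge3$ at once (Theorem \ref{main}). To our knowledge no such characterization was known. We also prove the conjecture on inclusions for nets containing a proper inclusion (Theorem \ref{order}). Both results assume that the modular groups, too, permute the algebras. This is not assumed in Theorems 3.1 and 3.2 of \cite{SW}. It is weaker than the Modular Stability Condition used in Corollary 3.1 there, and that condition will be one of our conclusions.

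Section 2 contains the geometry we need. In Section 3 we introduce the quantum data, construct the space--time and give examples. Section 4 contains some final remarks.

\section{Order, Light Cones and Reflections}

A Minkowski space is an affine space $M$ over a $d$-dimensional real vector space $V$ with a time orientation and a quadratic form $Q$ of signature $(1,d-1)$. We write $\Ls_+$ and $\Ps_+$ for the proper Lorentz and Poincar\'e groups, and $\Lid$ and $\Pid$ for their identity components. An ordered pair of distinct future null rays $\RR_+\ell^+,\RR_+\ell^-$ determines
\[
E=\RR\ell^++\RR\ell^-,\qquad F=E^\perp,\qquad C=\{a\ell^+-b\ell^-:a,b\ge0\}.
\]
A \emph{wedge} $W\in\Ws$ is the sum of an affine subspace parallel to $F$, its edge, and the interior of $C$ in $E$. The wedges contained in $W$ are the $W+y$ with $y\in C$. We write $W'$ for the opposite wedge and $\theta_W$ for the reflection about the edge. The boosts $\lambda_W(\tau)$ fix the edge pointwise and multiply $\ell^\pm$ by $e^{\pm\tau}$.

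Thus the translates of a wedge form a plane with the product order. We first recognize this plane from its order. We then recover the light cone from the boosts, and the Lorentz group from its reflections.

\subsection{Ordered Sets Without Crowns}

A \emph{crown} in a partially ordered set consists of elements $x_1,x_2,x_3$ and $y_1,y_2,y_3$ such that $x_a\le y_b$ if and only if $a\ne b$. The product order on $\RR^2$ has no crown. Otherwise two of the relations $x_a\not\le y_a$, say for $a=1,2$, would be caused by the same coordinate, and in that coordinate $x_1>y_1\ge x_2>y_2\ge x_1$.

A partially ordered abelian group is \emph{integrally closed} if $na\le b$ for all $n\ge1$ implies $a\le0$.

\begin{prop}\label{plane}
Let $A\ne0$ be a directed, integrally closed abelian group without crowns. Let $\alpha_\tau$, $\tau\in\RR$, be a one-parameter group of order automorphisms which fixes no $a>0$. Suppose that all sets $\{\tau:\alpha_\tau a\le b\}$ are closed. Then $A$ is $\RR$ or $\RR^2$ with the product order, and $\alpha_\tau$ multiplies the $\nu$-th coordinate by $e^{\gamma_\nu\tau}$, with $\gamma_\nu\ne0$.
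\end{prop}

\begin{proof}
We use three facts from \cite[Ch.~XIII]{Bi}. The completion by cuts $\hat A$ is a conditionally complete lattice-ordered group, each element of which is both a supremum and an infimum of elements of $A$. In such a group, the elements disjoint from a given one form a direct summand. A nonzero conditionally complete totally ordered group is $\ZZ$ or $\RR$.

Suppose that $x_1,x_2,x_3>0$ are pairwise disjoint in $\hat A$, and let $y_a$ be the join of the $x_b$ with $b\neq a$. Then $x_a\not\le y_a$. Choose $x_a'\le x_a$ and $y_a'\ge y_a$ in $A$ with $x_a'\not\le y_a'$. These form a crown, which is excluded. A lattice-ordered group without two disjoint positive elements is totally ordered. Hence $\hat A$ is a product of at most two factors $\ZZ$ or $\RR$.

Each $\alpha_\tau$ extends to $\hat A$. Being a square, it preserves the factors, and it multiplies the $\nu$-th one by a number $m_\nu(\tau)>0$. Choose $a\in A$ with positive coordinates. The closed sets $\{\tau:\alpha_\tau a\le na\}$ cover $\RR$. By Baire's theorem the additive function $\log m_\nu$ is bounded above on an interval, so $m_\nu(\tau)=e^{\gamma_\nu\tau}$.

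Not all $\gamma_\nu$ vanish, since $a$ is not fixed. If $\gamma_1=0\ne\gamma_2$, the elements $\alpha_\tau a-a$ generate $0\times\RR$, and $(a_1,0)\in A$ is fixed. So no $\gamma_\nu$ vanishes, and all factors are $\RR$. If the exponents coincide, or there is only one, then $A$ is a linear subspace with completion $\hat A$, so $A=\hat A$. Otherwise $(\sigma,\tau)\mapsto\alpha_\sigma a+\alpha_\tau a$ has nonzero Jacobian for $\sigma\ne\tau$. Then $A$ contains an open set, and again $A=\hat A$.
\end{proof}

\begin{lemma}\label{orbit}
Let $\RR^2$ act by order automorphisms $x\mapsto x_y$ on a partially ordered set without crowns, with $x\le x_y$ for all $x$ and all $y\ge0$. Let $i$ be an element such that $i\le i_y$ only if $y\ge0$. If the sets $\{y:j\le i_y\}$ and $\{y:i_y\le j\}$ are nonempty and closed, then $j=i_y$ for some $y$.
\end{lemma}

\begin{proof}
Put $\varphi_\nu=\inf\{y_\nu:j\le i_y\}$ and $\psi_\nu=\sup\{y_\nu:i_y\le j\}$, so that $\psi\le\varphi$. Choose $n$ with $i_{(-n,-n)}\le j\le i_{(n,n)}$. If $\psi_1<c<\varphi_1$, then
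\[
\begin{array}{lll}
x_1=i_{(c,0)},& x_2=j,& x_3=i_{(-n,n+1)},\\
y_1=j_{(0,2n+1)},& y_2=i_{(c,n+1)},& y_3=i_{(n,n)}
\end{array}
\]
is a crown. The same argument applies to the second coordinate, so $\psi=\varphi$.

Let $\eta>0$ and $w=\varphi+(\eta,\eta)$. For large $m$, both $y_1=i_{(w_1,m)}$ and $y_2=i_{(m,w_2)}$ lie above $x_3=j$. Put $x_1=i_{w+(\eta,0)}$, $x_2=i_{w+(0,\eta)}$ and $y_3=i_{w+(\eta,\eta)}$. These six elements form a crown unless $j\le y_3$. Letting $\eta\to0$ gives $j\le i_\varphi$. Reversing the order gives $i_\psi\le j$.
\end{proof}

\subsection{Construction of the Light Cone}

Let $V$ be a finite-dimensional real vector space, as yet without a metric. Let $V_+\subset V$ be a closed convex cone with $V_+\cap-V_+=\{0\}$. Consider two rays $\RR_+\ell^\pm\subset V_+$ spanning a plane $E$, and a complement $F$ of $E$. Define linear maps by
\[
h\ell^\pm=\pm\ell^\pm,\qquad h|_F=0,\qquad \theta|_E=-1,\qquad\theta|_F=1 .
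\]
We call $(\RR_+\ell^+,\RR_+\ell^-,F)$ a \emph{frame} if $-\theta$ and the boosts $\exp\tau h$ preserve $V_+$.

\begin{prop}\label{cone}
Let a nonempty set of frames be permuted by its own boosts. Suppose that their planes span $V$, and that none of their rays lies in all of the planes. Then $d=\dim V\ge3$, and there is a form $Q$ of signature $(1,d-1)$ with the following properties. The rays of the frames are exactly the future null rays, and $F=E^\perp$ for every frame. The boosts generate $\Lid$, and every ordered pair of distinct future null rays belongs to one of the frames.
\end{prop}

\begin{proof}
Fix a frame and write $v=a\ell^++b\ell^-+z$ with $z\in F$. We claim that
\begin{equation}\label{pos}
v\in V_+\quad\Longrightarrow\quad a,b\ge0,\ \text{ and }\ z=0\ \text{ if }\ ab=0 .
\end{equation}
Indeed, $a\ell^+$ and $b\ell^-$ are limits of positive multiples of $\exp(\tau h)v$. If $ab=0$, then $z$ is a limit of $\exp(\tau h)v$, so both $z$ and $-\theta z=-z$ lie in $V_+$. In particular, the rays of every frame are extreme rays of $V_+$.

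The boosts generate a connected Lie subgroup of $GL(V)$. Its Lie algebra $\g$ is the sum of the eigenspaces $\g_\nu$, $-2\le\nu\le2$, of $\operatorname{ad}h$. An element $X\in\g_2$ is determined by the number $c$ in $X\ell^-=c\ell^+$. Since $\exp(sX)\ell^-=\ell^-+sc\ell^+$ lies in $V_+$ for all $s$, we have $\g_2=0$. Likewise $\g_{-2}=0$.

For $X\in\g_1$ write $X\ell^-=w\in F$ and $Xz=\psi(z)\ell^+$. Then
\begin{equation}\label{horo}
\exp(X)\ell^-=\ell^-+w+\tfrac12\psi(w)\ell^+ .
\end{equation}
If $w=0$, then $\exp(sX)v=v+s\psi(z)\ell^+$, and (\ref{pos}) forces $X=0$. If $w\ne0$, then (\ref{pos}) and (\ref{horo}) give $\psi(w)>0$. Hence $q(w)=\psi(w)$ is a positive definite quadratic form on $Y_+=\g_1\ell^-\subset F$. Similarly, put $Y_-=\g_{-1}\ell^+$.

If $Y_+=0$, then $\ell^-$ is an eigenvector of all of $\g$. By (\ref{pos}) it then lies in the plane of every frame, which is excluded. So there is a nonzero $X\in\g_1$. For $X'\in\g_{-1}$ we have
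\[
[X,[X,X']]\,\ell^-\in q(w)\,X'\ell^++\RR w .
\]
The left side is in $Y_+$, so $Y_-\subset Y_+$. By symmetry $Y_-=Y_+$. It follows that $E\oplus Y_+$ is invariant under $\g_1$, $\g_0$ and $\g_{-1}$. This subspace contains $\ell^++\ell^-$, which is not on an extreme ray. By (\ref{pos}), both coordinates $a,b$ of this vector are nonzero with respect to any frame. So $E\oplus Y_+$ contains the plane of every frame, and $F=Y_+\ne0$.

Put $Q(v)=2ab-q(z)$. Up to positive factors, the future null vectors of $Q$ are $\ell^+$ and the vectors (\ref{horo}), and all of these lie on rays of frames. Conversely, a ray of a frame other than $\RR_+\ell^+$ contains a vector with $b=1$. It differs from a vector (\ref{horo}) by a multiple of $\ell^+$. Both vectors are on extreme rays, so they coincide.

The boosts therefore preserve the null cone. Having determinant one, they preserve $Q$. Hence $\g\subset\mathfrak{so}(Q)$, and $F=E^\perp$ for every frame. The spaces $\g_{\pm1}$ have the full dimension $d-2$, so they generate $\mathfrak{so}(Q)$. Finally, $\Lid$ is transitive on ordered pairs of distinct future null rays.
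\end{proof}

\subsection{Lifting the Reflections}

Let $d\ge3$ and let $\HH$ be the hyperbolic space of future unit vectors in $V$. An element $\lambda\in\Ls_+$ acts on $\HH$ as $\pm\lambda$. The geodesics $\gamma$ are the sections of $\HH$ by timelike planes $E$. The corresponding reflection $\theta_\gamma$ acts on every hyperbolic plane containing $\gamma$ as the reflection in $\gamma$.

For $d=4$ the next result is due to Buchholz and Summers \cite{BS3}, from whom we take the argument for the independence of the plane in Step 3. The reduction of words is the classical one of absolute geometry \cite{Ba}.

\begin{prop}\label{lift}
Let $\Gs_0$ be a Hausdorff topological group and $p:\Gs_0\to\Ls_+$ a surjective homomorphism with central kernel. Let $\gamma\mapsto J_\gamma\in\Gs_0$ be continuous, with
\[
J_\gamma^2=1,\qquad p(J_\gamma)=\theta_\gamma,\qquad gJ_\gamma g^{-1}=J_{p(g)\gamma}\quad(g\in\Gs_0).
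\]
Then $p$ maps the group $\Js_0$ generated by the $J_\gamma$ bijectively onto $\Ls_+$, and the inverse is continuous.
\end{prop}

\begin{proof}
\emph{Step 1.} Two distinct lines in a hyperbolic plane belong to a pencil, which contains a line through any given point. The pencil has a continuous parametrization $\gamma(s)$ in which the reflection in $\gamma(s)$ takes $\gamma(t)$ to $\gamma(2s-t)$. Write $J_s=J_{\gamma(s)}$ and $Y(s)=J_sJ_0$. From $J_sJ_tJ_s=J_{2s-t}$ we get $Y(ns)=Y(s)^n$ for $n\in\ZZ$ by induction. By continuity $Y$ is a one-parameter group. Since $J_0$ inverts it,
\begin{equation}\label{exchange}
J_aJ_b=J_{a-b+c}J_c\qquad(a,b,c\in\RR).
\end{equation}

\emph{Step 2.} Fix $x_0\in\HH$, and let $\Ks$ be generated by the $J_\gamma$ with $x_0\in\gamma$. Such a geodesic is given by a line $n\subset x_0^\perp$, and $\theta_\gamma$ acts on $x_0^\perp$ as the reflection along $n$. Consider a word in the $J_n$ with all $n$ in a subspace $S\ne0$, and choose $0\ne e\in S$. Applying (\ref{exchange}) from the right end, we bring the word to the form $w$ or $J_nw$, where $n\subset S$ and $w$ involves only lines in $S\cap e^\perp$. If the word has trivial image, then the reflection along $n$ fixes $e$, so $n\perp e$ as well. Induction on $\dim S$ shows that $p$ is injective on $\Ks$.

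For a hyperbolic plane $\Pi\ni x_0$, let $\Js_\Pi$ be generated by the $J_\gamma$ with $\gamma\subset\Pi$. By (\ref{exchange}), each of its elements is $w$ or $J_\gamma w$, with $\gamma\subset\Pi$ and $w\in\Ks$. Hence the elements of $\Js_\Pi$ fixing $x_0$ lie in $\Ks$, and $p$ is injective on $\Js_\Pi$.

\emph{Step 3.} A boost along a geodesic through $x_0$ has a unique lift in $\Js_\Pi$ for each $\Pi$ containing that geodesic. We show that this lift does not depend on $\Pi$. There is nothing to prove for $d=3$. For $d\ge4$, any other such plane is $r_\phi\Pi$, for a $2\pi$-periodic group of rotations $r_\phi$ about the geodesic. Let $B_\phi(s)\in\Js_{r_\phi\Pi}$ lift the boost of rapidity $s$. The central element $z(\phi,s)=B_\phi(s)B_0(s)^{-1}$ is the commutator of a lift of $r_\phi$ with $B_0(s)$, so it is multiplicative in each variable. Thus $z(2\pi m/n,s)=z(2\pi m,s/n)=1$ for integers $m$ and $n\geq1$. By continuity in $\phi$, $z=1$.

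\emph{Step 4.} Let $B(x)$ be this lift of the boost taking $x_0$ to $x$. Then $wB(x)w^{-1}=B(p(w)x)$ for $w\in\Ks$. Step 2, applied to a plane through $x_0,x,x'$, shows that $B(x)B(x')\in B(\HH)\Ks$. In the same way each $J_\gamma$ lies in $B(\HH)\Ks$. Hence $\Js_0=B(\HH)\Ks$. If $p(B(x)w)=1$, then $x=x_0$, so $B(x)=1$ and $w=1$.

The reflections generate $\Ls_+$, so $p$ is onto. Its inverse is continuous on each one-parameter group of boosts by Step 1, and products of such groups provide a chart at the identity.
\end{proof}

\section{From Inclusions of Algebras to Space--Time}

\subsection{The Data and the Axioms}

As in \cite{SW}, let $I$ be a nonempty set of laboratories. Let $\Rs_i$ be the von Neumann algebra generated by the observables of laboratory $i$ in the GNS representation $(\Hs,\Omega)$ of a state. We assume that $\Hs$ is separable. We write $J_i,\Delta_i$ for the modular objects of $(\Rs_i,\Omega)$ and put $\delta_i(\tau)=\Delta_i^{-\ii\tau/2\pi}$.

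\medskip
\noindent\textbf{Standing Assumptions}

(i) The algebras $\Rs_i$ are distinct and nonabelian.

(ii) $\Omega$ is cyclic and separating for each of them.

(iii) Conjugation by any $J_i$ or $\delta_i(\tau)$ permutes the algebras.
\medskip

Let $\Gs$ be the group generated by all $J_i$ and $\delta_i(\tau)$, and $\Js$ the group generated by the $J_i$. Define $g\cdot i$ by $\Rs_{g\cdot i}=g\Rs_ig^{-1}$. Then $J_{g\cdot i}=gJ_ig^{-1}$ and $\Delta_{g\cdot i}=g\Delta_ig^{-1}$. The index of the commutant $\Rs_i'$ is $i'=J_i\cdot i$. Write $j\le i$ if $\Rs_j\subset\Rs_i$, and put
\[
D_i=\{J_jJ_i:j\le i\}.
\]
These unitaries implement the canonical endomorphisms of the inclusions \cite{Lo}. They generate a normal subgroup $\Ts$ of $\Gs$. The idea of obtaining translations from such products goes back to \cite{BS1}.

\medskip
\noindent\textbf{Axioms}

B.1: $\Ts$ is abelian.

B.2: If $D_i=D_j$, then $i,j\le k$ for some $k$.

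B.3: $I$ contains no crown.

B.4: If $j<i$, then $(J_kJ_jJ_i)^2\ne1$ for some $k$.

B.5: There is a finite set $I_0\subset I$ such that only the identity of $\Ts$ commutes with all $J_i$, $i\in I_0$.
\medskip

Informally, B.1 expresses flatness, and B.2 says that laboratories which can be shrunk in the same ways are parallel. B.3 says that there are at most two independent ways to shrink a laboratory. B.4 excludes a preferred direction, and B.5 makes the dimension finite.

We need three results from modular theory. Let $H_i$ be the closure of $\{A\Omega:A=A^*\in\Rs_i\}$. It is a standard real subspace of $\Hs$.

\medskip
\noindent(M1) \cite{Ta} If $j\le i$ and one of the two algebras is invariant under the modular group of the other, then $i=j$.

\smallskip
\noindent(M2) \cite[Analytic Extension Theorem]{AZ} Let $H$ be a standard subspace with modular objects $J,\delta(\tau)$, and let $u$ be unitary. Then $uH\subset H$ if and only if $\tau\mapsto\delta(\tau)u\delta(-\tau)$ has a bounded, strongly continuous extension to $0\le\operatorname{Im}z\le\pi$ which is analytic in the interior and equals $JuJ$ at $\ii\pi$. An extension with the stated boundedness, continuity and analyticity exists as soon as every matrix element is almost everywhere the boundary value of a bounded analytic function on the strip.

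\smallskip
\noindent(M3) \cite{Wi1,AZ} Let $j\le i$ and $\epsilon=\pm1$, and suppose that $\delta_i(\tau)\cdot j\le j$ for $\epsilon\tau\ge0$. Then there is a unitary group $u(s)=e^{\ii sP}$ fixing $\Omega$, with $P\ge0$, such that $\Rs_j=u(\epsilon)\Rs_iu(-\epsilon)$ and
\begin{equation}\label{borchers}
\delta_i(\tau)u(s)\delta_i(-\tau)=u(e^{\epsilon\tau}s),\qquad J_iu(s)J_i=u(-s).
\end{equation}

\subsection{Translations and the Lorentz Group}

If $j\le i$, then $i'\le j'$. For $t=J_jJ_i$ this gives
\begin{equation}\label{tunnel}
t\cdot i\le j\le i\le t^{-1}\cdot j .
\end{equation}
The following Archimedean property is the source of the real numbers in our construction. Its proof treats commuting endomorphisms as inner functions, in the manner of \cite{LW}.

\begin{lemma}\label{arch}
Assume B.1. If $t\in\Ts$ and $t^n\cdot i\le k$ for all $n\ge0$, then $t\cdot i\le i$.
\end{lemma}

\begin{proof}
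Put $s=J_iJ_k$. By (\ref{tunnel}), $st^n\cdot i\le i$, so $st^nH_i\subset H_i$. Let $\Phi_n(z)$ be the extension of $\delta_i(\tau)st^n\delta_i(-\tau)$ given by (M2). It is a contraction, since its boundary values are unitary. On the real axis, and hence everywhere, the $\Phi_n$ take values in the abelian algebra $\Ts''\cong L^\infty(X,\mu)$ and satisfy $\Phi_1^n=\Phi_0^{n-1}\Phi_n$.

Map the strip conformally onto the disk and choose representatives of the Taylor coefficients. For almost every $x\in X$ this gives scalar analytic functions $f_{n,x}$, bounded by one, with $f_{1,x}^n=f_{0,x}^{n-1}f_{n,x}$. By the theorems of Fatou and Fubini, their boundary values are $\Phi_n(\tau)(x)$ for almost all $(\tau,x)$. In particular $f_{0,x}\not\equiv0$. From $|f_{1,x}|^n\le|f_{0,x}|^{n-1}$ for all $n$ we get $|f_{1,x}|\le|f_{0,x}|$. Thus $f_{1,x}/f_{0,x}$ is analytic and bounded by one, with boundary values $(\delta_i(\tau)t\delta_i(-\tau))(x)$.

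Integrating over $x$ and using (M2), we obtain an extension $\Phi$ of $\delta_i(\tau)t\delta_i(-\tau)$. Evaluating $\Phi_0\Phi=\Phi_1$ at $\ii\pi$ gives $\Phi(\ii\pi)=J_itJ_i$. Hence $tH_i\subset H_i$.

Now let $A=A^*\in\Rs_{t\cdot i}$. Since $A\Omega\in H_i$, we have $\langle A\Omega,B\Omega\rangle=\langle B^*\Omega,A\Omega\rangle$ for all $B\in\Rs_i'$. Replace $B$ by $X^*BY$ with $X,Y\in\Rs_k'$. These commute with $A$, so $\langle X\Omega,[A,B]Y\Omega\rangle=0$. As $\Rs_k'\Omega$ is dense, $A\in\Rs_i$.
\end{proof}

Until the end of Section 3.3 we assume B.1--B.5. Call $i$ and $j$ \emph{parallel} if they are joined by a finite chain of comparable elements.

\begin{prop}\label{linear}
There are a vector space $V$ of dimension $d\ge3$ with a time-oriented Lorentz form, a strongly continuous isomorphism $U:V\to\Ts$, and a surjective homomorphism $\rho:\Gs\to\Ls_+$ with $gU(v)g^{-1}=U(\rho(g)v)$. The element $\rho(g)$ is orthochronous exactly when $g$ is unitary. Each $i$ determines an ordered pair of future null rays, with associated $E_i,F_i,C_i,h_i,\theta_i$, such that:

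{\rm(a)} $\rho(\delta_i(\tau))=\exp\tau h_i$ and $\rho(J_i)=\theta_i$;

{\rm(b)} $U(v)\cdot i\le i$ if and only if $v\in C_i+F_i$;

{\rm(c)} every ordered pair occurs, and $i,j$ have the same pair if and only if $j\in\Ts\cdot i$;

{\rm(d)} $s\mapsto U(s\ell)$ has a nonnegative generator for each future null vector $\ell$.
\end{prop}

\begin{proof}
\emph{Step 1: the ordered group of a laboratory.} By (\ref{tunnel}), if $j$ is parallel to $i$, then
\begin{equation}\label{sandwich}
s\cdot i\le j\le t\cdot i\qquad\text{for some }s,t\in\Ts .
\end{equation}
Let $A_i$ be the quotient of $\Ts$ by the stabilizer of $i$, ordered as the orbit $\Ts\cdot i$. By B.1 we have $D_{t\cdot i}=D_i$, so by B.2 the elements $t\cdot i$ and $i$ have a common upper bound. Hence $\Ts$ preserves each parallel class, and by (\ref{sandwich}) $A_i$ is directed. It is integrally closed by Lemma \ref{arch}, and it has no crown by B.3.

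If $A_i=0$, then by (\ref{sandwich}) $i$ is comparable only with itself, and the same then holds for $i'$. Thus $D_i=D_{i'}=\{1\}$, and B.2 gives $i=i'$. This is impossible, since $\Rs_i$ is nonabelian.

Conjugation by $\delta_i(\tau)$ induces order automorphisms of $A_i$. They fix no positive element, by (M1). The sets in Proposition \ref{plane} are closed, because $\delta_i$ is strongly continuous and the algebras are strongly closed. So $A_i$ is $\RR$ or $\RR^2$.

\emph{Step 2: light vectors.} Choose a factor of $A_i$, and let $\epsilon$ be the sign of its exponent. Let $j<i$ be the image of $i$ under a negative element of that factor. Then (M3) applies. For $s=e^{\epsilon\tau}$, the algebra $u(\epsilon s)\Rs_iu(-\epsilon s)$ has index $\delta_i(\tau)\cdot j$ and modular conjugation $u(2\epsilon s)J_i$. Hence $u(2\epsilon s)\in D_i$, and the whole group $u$ lies in $\Ts$. Its image in $A_i$ is an additive, monotone parametrization of the chosen factor, hence a linear one. We call the groups $s\mapsto u(cs)$, $c>0$, \emph{light vectors} of $i$.

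The strongly continuous one-parameter groups in $\Ts$ form a real vector space under pointwise multiplication and rescaling of the parameter. Let $V$ be the span of all light vectors, and $E_i$ the span of those of $i$. Put $U(v)=v(1)$, so that $v(s)=U(sv)$. Since $u(2s)=J_{u(s)\cdot i}J_i$, a light vector is determined by its orbit through $i$. Thus conjugation defines a linear action $\rho$ of $\Gs$ on $V$, with $\rho(g)E_i=E_{g\cdot i}$.

Let $\pi_i(v)$ be the class of $U(v)$ in $A_i$. The map $s\mapsto\pi_i(sv)$ is additive, and the sets $\{s:\pi_i(sv)\le b\}$ are closed. By Baire's theorem it is linear. So $\pi_i$ is linear and $V=E_i\oplus F_i$, where $F_i=\ker\pi_i$. For $z\in F_i$ the unitaries $U(sz)$ fix $i$, and therefore commute with $J_i$ and $\Delta_i$. By B.5 the $F_i$ with $i\in I_0$ have zero intersection. Hence $\dim V<\infty$, and $U$ is strongly continuous. By (\ref{borchers}), $\rho(J_i)$ is $-1$ on $E_i$ and $+1$ on $F_i$. Likewise $\rho(\delta_i(\tau))$ multiplies each light vector of $i$ by $e^{\epsilon\tau}$ and fixes $F_i$.

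\emph{Step 3: the metric.} Let $V_+$ be the set of $v\in V$ with nonnegative generator. It is a closed convex cone which spans $V$, and $V_+\cap-V_+=\{0\}$. Unitary elements of $\Gs$ preserve it, and antiunitary ones map it to $-V_+$.

Suppose that all light vectors of some $i$ have the same sign $\epsilon$. For $v\in V_+$, the vector $\rho(\delta_i(\tau))v$ tends to the $F_i$-component $z$ of $v$ as $\epsilon\tau\to-\infty$. Thus $z\in V_+$ and $z=\rho(J_i)z\in-V_+$. So $F_i=0$ and $\dim V\le2$. Then $E_k=V$ for every $k$: either $\dim E_k=2$, or the same argument applies to $k$. Every $J_k$ now inverts $u(2\epsilon)=J_jJ_i$, contrary to B.4.

Hence every $i$ has two rays of light vectors $\RR_+\ell_i^\pm$, with signs $\epsilon=\pm1$. Together with $F_i$ they form a frame. These frames are permuted by their boosts. By B.4, none of their rays lies in all the planes $E_k$. Proposition \ref{cone} now gives the Lorentz form, the surjectivity of $\rho$, the statements (a), (b), (d), and the first half of (c). If $U(v)=1$, then $v\in F_i=E_i^\perp$ for all $i$. So $U$ is injective.

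\emph{Step 4: parallel classes are orbits.} Let $j$ be parallel to $i$, and let $t\in\Ts$ satisfy $t\cdot i\le i$. By (\ref{sandwich}) and B.1, the elements $t^n\cdot j$, $n\ge0$, have a common upper bound. Lemma \ref{arch} gives $t\cdot j\le j$. So Lemma \ref{orbit} applies to the action of $U(E_i)\cong A_i$ on the parallel class of $i$, and $j\in U(E_i)\cdot i$.

It follows that $D_i=U(C_i)$ and $\Ts=U(V)$. If $i$ and $j$ have the same pair of rays, then $D_i=D_j$. They are then parallel by B.2, and so $j\in\Ts\cdot i$. The converse holds because $\rho$ is trivial on $\Ts$.
\end{proof}

\subsection{Construction of the Points}

So far we have translations but no points. As in \cite{BGL1,BDFS}, we shall use measurability to control a group extension. Here the Poincar\'e group is not given, so we must first show that the extension of $\Ls_+$ by $V$ splits. Let $\Zs$ be the center of $\Gs$.

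\begin{prop}\label{points}
There are a Minkowski space $M$ over $V$ and a surjective homomorphism $p:\Gs\to\Ps_+$ with kernel $\Zs$ and linear part $\rho$, such that $p(U(v))$ is the translation by $v$. The groups $\tau\mapsto p(\delta_i(\tau))$ are continuous, and $p$ has a strongly continuous section near the identity.
\end{prop}

\begin{proof}
Choose $i_1,\dots,i_m$ such that the $h_{i_a}$ form a basis of $\mathfrak{so}(Q)$. Put
\[
\Psi(\tau_1,\dots,\tau_m)=\delta_{i_1}(\tau_1)\cdots\delta_{i_m}(\tau_m).
\]
Then $\rho\circ\Psi$ is a chart of $\Ls_+$ at the identity.

\emph{Step 1: $\ker\rho=U(V)\times\Zs$.} Let $k\in\ker\rho$. It is unitary, and $k\cdot i$ has the same pair of rays as $i$. Hence $k\cdot i=U(a_i)\cdot i$ for some $a_i\in V$. For $g=J_i$ or $g=\delta_i(\tau)$ this gives
\begin{equation}\label{cocycle}
kgk^{-1}=U(c_k(g))\,g,\qquad c_k(g)=a_i-\rho(g)a_i .
\end{equation}
The first equation therefore holds for all $g\in\Gs$, with a cocycle $c_k:\Gs\to V$ vanishing on $U(V)$. In particular, $\ker\rho$ is central modulo $U(V)$. For $k'\in\ker\rho$ and $g\in\Gs$ we obtain
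\[
\rho(g)c_k(k')=c_k(gk'g^{-1})=c_k(k'),
\]
so $c_k(k')=0$. Thus $c_k$ is a cocycle on $\Ls_+$. It is continuous, by (\ref{cocycle}) and the chart $\rho\circ\Psi$.

By complete reducibility, the affine action $v\mapsto\lambda v+c_k(\lambda)$ of $\Lid$ has a unique fixed point $b(k)$. Being unique, it is fixed by $\Ls_+$. Then $c_k(g)=b(k)-\rho(g)b(k)$, which says that $U(-b(k))k\in\Zs$. Clearly $\Zs\subset\ker\rho$ and $U(V)\cap\Zs=\{1\}$.

The map $k\mapsto b(k)$ is Borel for the strong topology. Indeed, $kJ_ik^{-1}J_i=U(b(k)-\theta_ib(k))$ determines the $E_i$-component of $b(k)$, finitely many $E_i$ span $V$, and the continuous injection $U$ has a Borel inverse on its range.

\emph{Step 2: $\Gs/\Zs$ is a Lie group.} Countably many translates of the chart give a Borel section $\sigma:\Ls_+\to\Gs$ of $\rho$. The bijection $(v,\lambda)\mapsto U(v)\sigma(\lambda)\Zs$ identifies $\Gs/\Zs$ with $V\times\Ls_+$. The product becomes
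\[
(v,\lambda)(v',\lambda')=(v+\lambda v'+\omega(\lambda,\lambda'),\lambda\lambda'),
\]
where $\omega(\lambda,\lambda')=b(\sigma(\lambda)\sigma(\lambda')\sigma(\lambda\lambda')^{-1})$ is Borel. The product of the Haar measures is left invariant.

By Mackey's theorem \cite[Theorem 7.1]{Ma}, a standard Borel group with a nonzero $\sigma$-finite invariant measure has a unique locally compact, second countable group topology which generates its Borel structure. Borel homomorphisms between such groups are continuous. Hence $\Gs/\Zs$ is a topological extension of the Lie group $\Ls_+$ by $V$, and so is a Lie group \cite{Iw}. The groups $\tau\mapsto\delta_i(\tau)\Zs$ are Borel by Step 1, hence continuous. Therefore $(v,\tau)\mapsto U(v)\Psi(\tau)\Zs$ is a chart, and it has the strongly continuous lift $U(v)\Psi(\tau)$.

\emph{Step 3: the points.} Let $M$ be the set of Levi subgroups of $\Gs/\Zs$. Each of them covers $\Lid$. The kernel of the covering is discrete and normal, hence central, and so consists of Lorentz invariant vectors. It is therefore trivial. By the Levi--Malcev theorem $V$ acts transitively on $M$ by conjugation. It acts freely, again because there is no nonzero invariant vector. So $M$ is an affine space over $V$, and conjugation identifies $\Gs/\Zs$ with its proper Poincar\'e group.
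\end{proof}

\subsection{The Characterization of Wedge Nets}

For $d=3$ fix an orientation of $V$. For a wedge $W$, let $\nu_W$ be the unit vector along the edge such that $(\ell^+,\ell^-,\nu_W)$ is positively oriented. Then $\nu_{W'}=-\nu_W$.

\begin{theorem}\label{main}
Let the Standing Assumptions hold. Axioms B.1--B.5 are satisfied if and only if there are a Minkowski space $M$ of dimension $d\ge3$, a bijection $\chi:I\to\Ws$, and a faithful, strongly continuous (anti-)unitary representation $U$ of $\Ps_+$ fixing $\Omega$, such that the algebras $\Rs(\chi(i))\equiv\Rs_i$ have the following properties.

{\rm(a)} $\Rs(W_1)\subset\Rs(W_2)$ if and only if $W_1\subset W_2$, and $\Rs(W)'=\Rs(W')$. In particular, the net is isotonous and local.

{\rm(b)} $U(\lambda)\Rs(W)U(\lambda)^{-1}=\Rs(\lambda W)$ and $J_W=U(\theta_W)$.

{\rm(c)} The translations satisfy the spectrum condition.

{\rm(d)} $\Delta_W^{-\ii\tau/2\pi}=U(\lambda_W(\tau))\,U(\tau n_W)$. Here $n_W=0$ if $d\ge4$, and $n_W=c\,\nu_W$ with a constant $c\in\RR$ if $d=3$. In particular, $\Gs=\Js=U(\Ps_+)$.

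The pair $(M,\chi)$ is unique up to an affine map which rescales the metric.
\end{theorem}

\begin{proof}
Assume the axioms. The affine involution $p(J_i)$ has linear part $\theta_i$, so its fixed set is an affine subspace parallel to $F_i$. Let $\chi(i)$ be the sum of this subspace and the interior of $C_i$. We have $C_i=\{y\in E_i:U(y)\cdot i\le i\}$, so $\rho(g)C_i=C_{g\cdot i}$. Hence
\[
\chi(g\cdot i)=p(g)\chi(i)\qquad(g\in\Gs).
\]
By Proposition \ref{linear}(b) and (c), $\chi$ is a bijection onto $\Ws$ and maps each $\Ts$-orbit order isomorphically onto the translates of a wedge. Comparable indices lie in one orbit, and comparable wedges are translates. So $\chi$ is an order isomorphism. Taking $g=J_i$ gives $\chi(i')=\chi(i)'$. This proves (a).

Choose $o\in M$, and identify $\Ls_+$ with its stabilizer. Each geodesic of $\HH$ corresponds to two wedges $W,W'$ whose edge contains $o$, and $J_W=J_{W'}$. This defines $J_\gamma$. It is continuous in $\gamma$, because $p$ has a continuous local section. Proposition \ref{lift} applies to $\Gs_0=p^{-1}(\Ls_+)$. Thus $p$ is bijective on $U(V)\Js_0$. This group lies in $\Js$ and contains every $J_i$, so it equals $\Js$. Let $U$ be the inverse of $p|_\Js$. It is strongly continuous and satisfies (b). Proposition \ref{linear}(d) gives (c).

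Since $\delta_i(\tau)$ fixes $i$, the continuous group $p(\delta_i(\tau))$ preserves $W=\chi(i)$. Its linear part is that of $\lambda_W(\tau)$. Hence
\[
\delta_i(\tau)=U(\lambda_W(\tau))\,U(\tau n_W)\,z_W(\tau),
\]
where $n_W$ is parallel to the edge and $z_W$ is a one-parameter group in $\Zs$. Conjugation by $U(\lambda)$, $\lambda\in\Pid$, gives $n_{\lambda W}=\lambda n_W$ and $z_{\lambda W}=z_W$. For $d\ge4$, the rotations of the edge force $n_W=0$. For $d=3$, transitivity gives $n_W=c\,\nu_W$. Finally, $W'\in\Pid W$ and $\Delta_{W'}=\Delta_W^{-1}$. Hence $z_W(\tau)=z_{W'}(\tau)=z_W(-\tau)$, and so $z_W=1$. This proves (d).

In any realization of (a)--(d), the light vectors are the future null translations. The Borel structure of $\Gs$ fixes its Lie structure, and the Levi subgroups are the stabilizers of points in $\Pid$. The wedge $\chi(i)$ is then determined by $J_i$ and $C_i$ as above. This proves uniqueness.

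For the converse we need only (a), (b) and the faithfulness of $U$. We have $J_{W+y}J_W=U(2y)$ for $y\in C$. So $D_W=U(C)$, and $\Ts$ is the translation group. This gives B.1. Wedges with the same $C$ are translates and have a common upper bound, which gives B.2. A crown would lie among the translates of one wedge, and these form the ordered plane $\RR^2$. This gives B.3. For $y\ne0$, any wedge $W$ with $y\notin E_W$ satisfies $(J_WU(2y))^2\ne1$, which gives B.4. For B.5, choose finitely many wedges whose planes span $V$.
\end{proof}

The pitch $c$ vanishes if the theory has enough observables in smaller regions.

\begin{cor}\label{pitch}
In Theorem \ref{main} let $d=3$. Suppose that $\Omega$ is cyclic for $\bigcap_{\lambda\in N}\Rs(\lambda W)$, for some wedge $W$ and some neighborhood $N$ of the identity in $\Pid$. Then $c=0$.
\end{cor}

\begin{proof}
We use the Euler Element Theorem of Morinelli and Neeb \cite{MN2}. Let $U$ be a unitary representation, with discrete kernel, of a connected Lie group. Let $H$ be a standard subspace with $\Delta_H^{-\ii\tau/2\pi}=U(\exp\tau X)$. If $\bigcap_{g\in N}U(g)H$ is cyclic for some neighborhood $N$ of the identity, the theorem states that $\operatorname{ad}X$ is diagonalizable. Here $X$ is the sum of a boost generator and the translation generator $c\,\nu_W$, which commute. So $c\operatorname{ad}\nu_W$ is the nilpotent part of $\operatorname{ad}X$, and it must vanish.
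\end{proof}

\subsection{Automatic Isotony and Examples}

We return to the situation considered in \cite{SW}, where $\Js$ is identified with the Poincar\'e group but nothing is known about the order. We assume neither B.1--B.5 nor any continuity.

\begin{theorem}\label{order}
Let the Standing Assumptions hold, and let $d\ge3$. Suppose that $\chi:I\to\Ws$ is a bijection and $U:\Ps_+\to\Js$ an isomorphism of abstract groups, with $U(\theta_{\chi(i)})=J_i$ and $\chi(U(\lambda)\cdot i)=\lambda\chi(i)$. If there is at least one proper inclusion among the $\Rs_i$, then $\chi$ or $i\mapsto\chi(i)'$ is an order isomorphism. Consequently B.1--B.5 hold, and Theorem \ref{main} applies.
\end{theorem}

\begin{proof}
Write $\Rs(\chi(i))=\Rs_i$, so that $\Rs(W)'=\Rs(W')$. Let $\Rs(W_1)\subsetneq\Rs(W)$, and let $E,F$ belong to $W$.

\emph{Step 1: the edges are parallel.} If $F_1\ne F$, choose $0\ne a\in E\cap(F_1+F)$. Translations in $F_1$ fix $W_1$, and those in $F$ fix $W$. Hence $\Rs(W_1)\subset\Rs(W+na)$ for all $n\in\ZZ$. Conjugating by $J_W$ and taking commutants, we find that all $\Rs(W+na)$ lie in $\Rs(W_2)$, where $W_2=\theta_WW_1'$. The algebra $\bigcap_n\Rs(W+na)$ is invariant under $U(2a)$ and has $\Omega$ as a cyclic and separating vector. Let $H$ be its standard subspace. For $\xi\in H$,
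\[
\langle\xi,U(2na)J_W\xi\rangle=\langle\xi,J_{W+na}\xi\rangle
=\|\Delta_{W+na}^{1/4}\xi\|^2\ge\|\Delta_{W_2}^{1/4}\xi\|^2 .
\]
The inequality follows from $\Delta_{W_2}\le\Delta_{W+na}$ and the operator monotonicity of the square root. Let $P$ project onto the vectors fixed by $U(2a)$. The mean ergodic theorem gives $PH\subset H$ and $\langle P\xi,J_W\xi\rangle\ge\|\Delta_{W_2}^{1/4}\xi\|^2$. Applied to $(1-P)\xi$, this shows $(1-P)H=0$. So $U(2a)=1$, a contradiction.

\emph{Step 2: $W_1$ is a translate of $W$.} Put the origin on the edge of $W$, and write $(a,b)$ for $a\ell^+-b\ell^-$. The stabilizer of $W$ in $\Ps_+$ contains the boosts $(a,b)\mapsto(\mu a,b/\mu)$, $\mu>0$. Since $d\ge3$, it also contains an element $\kappa$ which exchanges $a$ and $b$, namely a time reflection combined with a reflection of the edge. A rotation by $\pi$ exchanges $W$ and $W'$ and acts on $E$ as $-\kappa$.

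Suppose that $W_1=W'+y$ with $y\in E$. The rotation gives $\Rs(W-\kappa y)\subset\Rs(W')$. Translating by $\kappa y$ and applying $\kappa$ gives $\Rs(W)\subset\Rs(W'+y)$. This contradicts the properness of the inclusion. So all inclusions are between translates, and B.1 holds.

\emph{Step 3: the order on the translates.} The set
\[
\Sigma=\{y\in E:\Rs(W+y)\subset\Rs(W)\}
\]
is a nonzero semigroup, invariant under the boosts and $\kappa$, and $\Sigma\cap-\Sigma=\{0\}$. A point with $ab<0$ is mapped to its negative by $\kappa$ followed by a boost. So $ab\ge0$ on $\Sigma$. For $0\ne y\in\Sigma$ we then have $y+\kappa y=(m,m)\in\Sigma$ with $m\ne0$. Replacing $\chi(i)$ by $\chi(i)'$ changes the sign of $\Sigma$, so we may assume $m>0$.

Sums of two boosted copies of $(m,m)$ fill the region $a,b>0$, $ab\ge4m^2$. Since $U(2\Sigma)\subset\Ts$, it follows that $U(E)\subset\Ts$. For $x\in C$ and $n\ge0$, the point $nx+(2m,2m)$ lies in that region. So all $\Rs(W+nx)$ lie in $\Rs(W-(2m,2m))$, and Lemma \ref{arch} gives $x\in\Sigma$. Thus $C\subset\Sigma\subset C\cup-C$, whence $\Sigma=C$. By covariance the same holds for every wedge. The axioms now follow as in the converse part of Theorem \ref{main}.
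\end{proof}

It remains to show that every case in Theorem \ref{main} occurs. For $c=0$ the following is the modular construction of the free field in \cite{BGL2}.

\begin{prop}\label{examples}
For every $d\ge4$, and for $d=3$ with every $c\in\RR$, there are data satisfying the Standing Assumptions and B.1--B.5 for which Theorem \ref{main} holds with these values.
\end{prop}

\begin{proof}
Let $U_1$ be the scalar (anti-)unitary representation of $\Ps_+$ of mass one and positive energy. With $n_W$ as in Theorem \ref{main}(d), define $\Delta_W$ on the one-particle space by
\[
\Delta_W^{-\ii\tau/2\pi}=U_1(\lambda_W(\tau))U_1(\tau n_W).
\]
This group commutes with $U_1(\theta_W)$. So the fixed vectors of $U_1(\theta_W)\Delta_W^{1/2}$ form a standard subspace $H(W)$. The family is covariant under $\Pid$. Since $n_{W'}=-n_W$, we have $\Delta_{W'}=\Delta_W^{-1}$ and $U_1(\theta_W)H(W)=H(W')$. So it is covariant under $\Ps_+$. For $s\ge0$, the functions $z\mapsto U_1(\pm se^{\pm z}\ell^\pm)$ satisfy the condition in (M2), by positivity of the energy. Hence the family is isotonous.

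Let $\Rs(W)$ be the von Neumann algebra generated by the Weyl operators of $H(W)$ on Fock space. Its modular objects with respect to the Fock vacuum are the second quantizations of those of $H(W)$ \cite{EO}. It is nonabelian, since $\Delta_W\ne1$. If $\Rs(W_1)=\Rs(W)$, then $\theta_{W_1}=\theta_W$ by faithfulness, so $W_1$ is $W$ or $W'$. The second case would make $\Rs(W)$ abelian. Thus the Standing Assumptions hold and there are proper inclusions. Theorem \ref{order} applies, and isotony shows that the given labelling is the order isomorphism. Properties (a)--(d) follow.
\end{proof}

For $d=3$ and $c\ne0$, these nets are local, have positive energy, and satisfy the Modular Stability Condition $\Delta_W^{\ii t}\in\Js$. Yet their modular groups are not boosts. So in three dimensions modular covariance, the conclusion of Corollary 3.1 in \cite{SW}, needs a further hypothesis, such as that of Corollary \ref{pitch}.

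\section{Conclusion and Outlook}

For a family of algebras invariant under its modular objects, five conditions decide whether it is the wedge net of a Minkowski space. The translations come from the inclusions, and their continuity from an Archimedean property of commuting canonical endomorphisms. The Lorentz signature comes from the positivity of the energy, which is itself derived. The points are the Levi subgroups of the resulting symmetry group. The same conditions serve in every dimension $d\ge3$.

Axiom B.4 cannot be omitted. In any of the nets above, the wedges whose plane contains a fixed null vector satisfy the Standing Assumptions and the other four axioms, and they single out that null direction.

Several questions remain. We do not know whether Theorem \ref{order} holds when only the conjugations are assumed to permute the algebras. Our proof uses the modular groups in Lemma \ref{arch}. The theorems do not assert that bounded regions carry nontrivial observables. Four of the five axioms still mention the conjugations, whereas \cite{SW} asks for conditions on the algebras alone. Finally, distinct wedges of de Sitter space of dimension at least three are never nested. A derivation of such space--times would have to use intersections of algebras in place of inclusions.

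\end{document}
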